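\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Identities of vector cross products over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the laws of addition and cross product of vectors in $\R^3$ do not follow from finitely many of them; equivalently, the Lie ring $\mathfrak{sl}_2(\Z)$ has no finite basis of identities. We prove the same for the cross product in $\R^7$, and more generally for every $r$-fold vector cross product with $r\ge 2$. Although these rings are torsion free, the obstruction lies in characteristic $2$. For $\R^3$ it is the only obstruction: over an integral domain $k$ of characteristic zero, the Lie algebra $(k^3,\times)$ is finitely based if and only if $2$ is invertible in $k$.
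\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over a field $k$ of characteristic zero, the identities of the cross product are well understood. Write $uv$ for $u\times v$. The Lie algebra $k^3$ is a form of $\mathfrak{sl}_2$, and Razmyslov \cite{Raz} proved that its identities have a finite basis. Filippov \cite{Fil} showed that they all follow from the Lie algebra axioms and the single identity
\begin{equation}\label{fil}
((yz)(tx))x+((yx)(zx))t=0,
\end{equation}
and Vasilovskii \cite{Vas} extended this to all infinite fields of characteristic $\ne 2$.

These theorems allow multiplication by scalars, in particular by $\frac12$. So they do not decide the most elementary form of the question: can all laws of the operations $+,-,\times$ on ordinary vectors be derived from finitely many of them? This is the finite basis problem for $\R^3$ as a Lie \emph{ring}, or equivalently for $\mathfrak{sl}_2(\Z)$. As far as we know, it has remained open.

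Earlier results point in both directions. On the one hand, every finite Lie ring is finitely based, by a theorem of Bahturin and Olshanskii \cite{BO}; this applies to $\mathfrak{sl}_2(\Z/N)$ for every $N$. On the other hand, Vaughan-Lee \cite{VL} showed that $\mathfrak{gl}_2$ over an infinite field of characteristic $2$ is not finitely based, and Drensky \cite{Dr} gave finite dimensional examples in every positive characteristic. Vaughan-Lee's example rests on the words
\begin{equation}\label{tm}
t_m:=(xy)(xyz_1\cdots z_m),
\end{equation}
where products without brackets are left-normed: $uvw:=(uv)w$. Such words also give rise to $2$-torsion in free center-by-metabelian Lie rings, see Kuz'min \cite{Kuz} and Mansuro\u{g}lu--St\"ohr \cite{MS}. However, these rings and $\mathfrak{gl}_2$ in characteristic $2$ are solvable, whereas $\R^3$ is a simple Lie algebra on which no $t_m$ with $m\ge1$ vanishes.

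In this paper we answer the question negatively, and do so for all vector cross products at once. Recall that an \emph{$r$-fold vector cross product} on a Euclidean space $E$ of dimension $>r$ is an $r$-linear map $X:E^r\to E$ such that
$$
(X(v_1,\dots,v_r),v_i)=0\quad(1\le i\le r),\qquad |X(v_1,\dots,v_r)|^2=\det\big((v_i,v_j)\big).
$$
For $r\ge 2$ such products exist exactly when $\dim E=r+1$ or $(\dim E,r)=(7,2),(8,3)$, see \cite{BG}. Those with $\dim E=r+1$ are Filippov's simple $r$-Lie algebras, and the one on $\R^7$ is a simple Malcev algebra.

\begin{theorem}\label{main}
Let $X$ be an $r$-fold vector cross product on $E$, where $r\ge 2$. Then the identities of $(E,X)$ with integer coefficients have no finite basis. Moreover, for each $N$ there is such an identity which does not follow from those in at most $N$ variables together with all the multilinear ones.
\end{theorem}

For the ordinary cross product we also determine which scalars restore the finite basis property.

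\begin{theorem}\label{dich}
Let $k$ be an integral domain of characteristic zero. The $k$-algebra $(k^3,\times)$ has a finite basis of identities if and only if $2$ is invertible in $k$.
\end{theorem}

The ``if'' part is a short deduction from \cite{Vas}. The negative statements come from comparing characteristics $0$ and $2$. We show that for even $m$, an odd multiple of $t_m$ is equal on $\R^7$ to an integer polynomial that vanishes on every center-by-metabelian Lie ring. To do so we express multiplication by inner products through the cross product, an idea that goes back to Razmyslov \cite{Raz}. The new point is that this can be done without dividing by $2$ as soon as one variable is repeated. We then test the resulting identities on algebras of characteristic $2$ modeled on those of Vaughan-Lee.

The paper is arranged as follows. Section 2 collects the facts about cross products that we need, in characteristics $0$ and $2$. In Section 3 we construct the identities. In Section 4 we construct the test algebras, prove the two theorems, and derive some consequences.

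\section{Cross products in characteristic $0$ and characteristic $2$}

\subsection{Identities of $r$-ary algebras}\label{ident}
Let $k$ be a commutative ring. An \emph{$r$-algebra} over $k$ is a $k$-module with an $r$-linear operation $X$, and a \emph{polynomial} is an element of the free $r$-algebra. For $r=2$ we write $X(u,v)=uv$. An identity \emph{follows} from a set $\Sigma$ of identities if it holds in every $r$-algebra satisfying $\Sigma$. The axioms of an abelian group with a multilinear operation are finite in number. So for $k=\Z$, having a finite basis is the same as having a finite equational axiomatization in the language $(+,-,0,X)$.

For a commutative ring $R$, let $(\,,)$ be the dot product on $R^{r+1}$. The \emph{standard $r$-algebra} is $R^{r+1}$ with the operation defined by
$$
(X(v_1,\dots,v_r),v)=\det(v_1,\dots,v_r,v).
$$
Suppose that $k$ is an infinite integral domain and $f$ is an identity of $k^{r+1}$. Then the coordinates of $f$ vanish as polynomials in the coordinates of its arguments. Hence $f$ is an identity of $R^{r+1}$ for every commutative $k$-algebra $R$, and so is each multihomogeneous component of $f$. In particular, $f$ has no terms of degree $1$.

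\subsection{Vector cross products}
Let $X$ be an $r$-fold vector cross product on $E$, $r\ge 2$. It vanishes on linearly dependent vectors, so the form $(X(v_1,\dots,v_r),v_{r+1})$ is alternating. We use the classical fact that a $2$-fold vector cross product is isomorphic to the usual one on $\R^3$ or to the one on the imaginary octonions $\R^7$, which contains $\R^3$ as a subalgebra (\cite{BG}).

\begin{lemma}\label{sandwich}
{\rm (i)} $E$ contains the standard $r$-algebra $\R^{r+1}$ as a subalgebra.

{\rm (ii)} For any $w_3,\dots,w_r\in E$, the product $u*v:=X(u,v,w_3,\dots,w_r)$ on $E$ satisfies every homogeneous identity of $\R^7$ of degree $\ge 2$.
\end{lemma}

\begin{proof}
(i) Take orthonormal vectors $e_1,\dots,e_r$ and put $e_{r+1}:=X(e_1,\dots,e_r)$. Then $e_1,\dots,e_{r+1}$ are orthonormal, and on their span the form $(X(v_1,\dots,v_r),v_{r+1})$ is the determinant. The vector $X(e_1,\dots,\widehat{e_i},\dots,e_{r+1})$ has length $1$ and inner product $\pm1$ with $e_i$, so it equals $\pm e_i$. Thus the span is a subalgebra, and it is standard.

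(ii) If the $w_i$ are dependent then $*$ is zero. Otherwise, replacing them by an orthonormal basis of their span multiplies $*$ by a nonzero scalar, which does not affect homogeneous identities. So assume that the $w_i$ are orthonormal, and let $E'$ be their orthogonal complement. Then $u*v$ depends only on the projections of $u,v$ to $E'$, and $*$ is a $2$-fold vector cross product on $E'$. Hence $(E',*)$ embeds in $\R^7$, which proves the claim.
\end{proof}

\subsection{The standard algebra in characteristic $2$}\label{char2}
Let $R$ be a commutative ring with $2=0$. For $b_1,\dots,b_{r-2}\in R^{r-1}$, define $[b_1,\dots,b_{r-2}]\in R^{r-1}$ by
$$
([b_1,\dots,b_{r-2}],b)=\det(b_1,\dots,b_{r-2},b).
$$
For $r=2$ this is the element $1\in R$.

Let $e_1,\dots,e_{r+1}$ be the standard basis of $R^{r+1}$, and put
$$
e:=e_1+e_2,\qquad e':=e_2+e_3,\qquad h:=e_1+e_2+e_3.
$$
The vectors $e,e',h,e_4,\dots,e_{r+1}$ form a basis of determinant $1$. We have $(e,e)=(e',e')=0$ and $(e,e')=1$. The remaining vectors are orthonormal and orthogonal to $e,e'$, and we use them to identify their span with $R^{r-1}$. Thus $R^{r+1}=(Re\oplus Re')\oplus R^{r-1}$. Taking inner products with the basis vectors, we find that for $v,v'\in Re\oplus Re'$ and $a_i\in R^{r-1}$,
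\begin{equation}\label{table}
\begin{aligned}
X(a_1,\dots,a_r)&=0,\\
X(v,a_2,\dots,a_r)&=\det(a_2,\dots,a_r)\,v,\\
X(v,v',a_3,\dots,a_r)&=(v,v')\,[a_3,\dots,a_r].
\end{aligned}
\end{equation}
Since $2=0$, the order of the arguments of $X$ does not matter.

\section{A series of identities of $\R^7$}

\subsection{The Jacobian}
On $\R^7$ the form $(uv,w)$ is alternating. Polarizing the formula for $|uv|^2$ in $u$ therefore gives $uvv=(u,v)v-(v,v)u$. Define $\chi$ by
\begin{equation}\label{basic}
uab=(u,b)a-(a,b)u+\chi(u,a,b).
\end{equation}
Then $\chi(u,a,a)=\chi(u,u,b)=0$, so $\chi$ is alternating. We also have $(\chi(u,a,b),b)=0$, so $(\chi(p,q,u),a)$ is an alternating form in four arguments. Summing \eqref{basic} over the cyclic permutations of $u,a,b$, we get
$$
J(u,a,b):=uab+abu+bua=3\chi(u,a,b).
$$
On $\R^3$ the function $\chi$ vanishes, so a reader interested only in $\R^3$ may ignore $\chi$ and the function $\Theta$ below.

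\subsection{The ideal $\cK$}
Regard the variables $x,y,z_1,z_2,\dots$ as $\R^7$-valued functions on a product of copies of $\R^7$. Let $\cP$ be the $\Z[\frac13]$-algebra that they generate under the pointwise cross product. A \emph{monomial} is a product of variables with some bracketing. Note that $\chi(p,q,u)\in\cP$ whenever $p,q,u\in\cP$.

\begin{definition}
Let $\cK$ be the ideal of $\cP$ generated by the elements $\chi(p,q,u)$ and $(u_1u_2)(u_3u_4)u_5$, with all arguments in $\cP$. For two $\R^7$-valued functions $f,g$, not necessarily in $\cP$, write $f\equiv g$ if $f-g\in\cK$.
\end{definition}

If $f\equiv g$ and $v\in\cP$, then $fv\equiv gv$. By anticommutativity, $\cK$ is spanned over $\Z[\frac13]$ by the products
\begin{equation}\label{span}
\chi(p,q,u)\,v_1\cdots v_s\quad(s\ge0),\qquad (u_1u_2)(u_3u_4)\,v_1\cdots v_s\quad(s\ge1),
\end{equation}
in which all arguments are monomials. These products are multihomogeneous functions. So the part $\cK_2$ of $\cK$ of degree $2$ in $x$ is spanned by those of them in which $x$ occurs exactly twice.

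\subsection{Two functions of five arguments}
For $p,q,u,a,b\in\cP$ put
$$
\Omega(p,q,u,a,b):=(pq,u)\,ab,\qquad \Theta(p,q,u,a,b):=(\chi(p,q,u),a)\,b.
$$
Applying \eqref{basic} to the triple $\chi(p,q,u),b,a$, we obtain
\begin{equation}\label{theta}
\Theta(p,q,u,a,b)\equiv(a,b)\,\chi(p,q,u).
\end{equation}

\begin{lemma}\label{sym}
Let $\Phi$ be $\Omega$ or $\Theta$. Then:

{\rm (i)} $\Phi(p,p,u,a,b)=0$;

{\rm (ii)} modulo $\cK$, permuting the five arguments changes $\Phi$ at most by a sign;

{\rm (iii)} $\Phi(p,q,u,av,b)\equiv\pm\Phi(p,q,u,a,v)\,b$.
\end{lemma}

\begin{proof}
Part (i) is clear.

(ii) The function $\Omega$ is skew-symmetric in $p,q,u$ and in $a,b$. Formula \eqref{basic} for the triple $u,a,pq$ reads
$$
(pq,u)a-(pq,a)u=(ua)(pq)-\chi(u,a,pq).
$$
Multiplying by $b$ on the right gives $\Omega(p,q,u,a,b)\equiv\Omega(p,q,a,u,b)$. The function $\Theta$ is skew-symmetric in $p,q,u,a$, and by \eqref{theta} it is symmetric in $a,b$ modulo $\cK$. In both cases all transpositions of adjacent arguments are accounted for.

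(iii) For $\Omega$ both sides equal $(pq,u)\,avb$. For $\Theta$ we use the symmetry in the last two arguments twice:
\begin{align*}
\Theta(p,q,u,av,b)&\equiv\Theta(p,q,u,b,av)=\Theta(p,q,u,b,a)\,v\\
&\equiv\Theta(p,q,u,a,b)\,v=-\Theta(p,q,u,a,v)\,b.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{repeat}
Suppose that $x$ occurs at least twice in total in the monomials $p,q,u,a,b$. Then $\Omega(p,q,u,a,b)$ and $\Theta(p,q,u,a,b)$ lie in $\cK$.
\end{lemma}

\begin{proof}
We use induction on the total degree of the five monomials. Mark two occurrences of $x$. If each of them is an entire argument, move these arguments to the first two places by Lemma \ref{sym}(ii), and apply Lemma \ref{sym}(i).

Otherwise, some argument containing a marked occurrence is a product of two monomials. Move it to the fourth place. At least three arguments contain no marked occurrence; move one of them to the fifth place. Lemma \ref{sym}(iii) now reduces the claim to five monomials of smaller total degree, which still contain both marked occurrences.
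\end{proof}

\begin{lemma}\label{scalar}
If $a,b$ are variables different from $x$, then $(a,b)\,\cK_2\subset\cK_2$.
\end{lemma}

\begin{proof}
Let $g$ be one of the products \eqref{span} in which $x$ occurs twice. It suffices to show that $(a,b)g\equiv0$.

If $g=\chi(p,q,u)v_1\cdots v_s$, then by \eqref{theta} and Lemma \ref{repeat},
$$
(a,b)g\equiv\Theta(p,q,u,a,b)\,v_1\cdots v_s=\Theta(p,q,u,a,bv_1\cdots v_s)\equiv0.
$$

If $g$ is of the second kind, write $g=(pq)v_s$, where $p,q$ are monomials with $pq=(u_1u_2)(u_3u_4)v_1\cdots v_{s-1}$. Apply \eqref{basic} to the triple $pq,a,b$ and multiply by $v_s$. This gives
$$
(a,b)g=\Omega(p,q,b,a,v_s)-(pq)abv_s+\chi(pq,a,b)v_s.
$$
The first term lies in $\cK$ by Lemma \ref{repeat}, and the other two are of the form \eqref{span}.
\end{proof}

\subsection{The identities}
Call a Lie ring \emph{center-by-metabelian} if it satisfies the identity $(u_1u_2)(u_3u_4)u_5=0$.

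\begin{proposition}\label{fm}
For every even $m\ge2$ there is a homogeneous identity $f_m(x,y,z_1,\dots,z_m)$ of $\R^7$, of degree $m+4$ and with integer coefficients, which on every center-by-metabelian Lie ring takes the same values as $3^\ell t_m$ for some $\ell\ge0$.
\end{proposition}

\begin{proof}
We show by induction that $t_m\in\cK_2$ for all even $m\ge0$. Put $c:=xy$. Then $t_0=cc=0$. For $m\ge2$, formula \eqref{basic} gives
$$
cz_1z_2=(c,z_2)z_1-(z_1,z_2)c+\chi(c,z_1,z_2).
$$
Multiply on the right by $z_3,\dots,z_m$ in turn, and then on the left by $c$. We get
$$
t_m\equiv\Omega(x,y,z_2,c,z_1z_3\cdots z_m)-(z_1,z_2)\,t_{m-2}(x,y,z_3,\dots,z_m).
$$
The first term lies in $\cK$ by Lemma \ref{repeat}. The second lies in $\cK$ by the induction hypothesis and Lemma \ref{scalar}. So $t_m\in\cK_2$.

Thus, as a function, $t_m$ is a $\Z[\frac13]$-linear combination of products \eqref{span} of the same multidegree. Replace $\chi$ by $J/3$ and clear denominators. We obtain an identity $3^\ell t_m-g_m$ of $\R^7$, where $g_m$ is an integer combination of the products \eqref{span} with $J$ in place of $\chi$. Such a polynomial $g_m$ vanishes on every center-by-metabelian Lie ring, so we may take $f_m:=3^\ell t_m-g_m$.
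\end{proof}

\begin{eg}
For $m=2$ and the space $\R^3$, the argument produces the identity
$$
(xy)(xyz_1z_2)=(z_2x)(xy)yz_1.
$$
Both sides are equal to $\det(x,y,z_2)\,xyz_1$.
\end{eg}

\section{Test algebras and the main results}

\subsection{The algebras $B_m$}
Let $F$ be a field of characteristic $2$, and let $r\ge2$, $m\ge1$. Put
$$
\Lambda:=F[s_1,\dots,s_m]/(s_1^2,\dots,s_m^2),\qquad V:=F\oplus Fs_1\oplus\dots\oplus Fs_m\subset\Lambda.
$$
Let $\lambda:\Lambda\to F$ be the coefficient of $s_1\cdots s_m$; we apply it to vectors coordinatewise. Note that $u^2\in F$ for all $u\in\Lambda$.

\begin{definition}
Let $B_m:=V^{r-1}\oplus\Lambda\oplus F^{r-1}$. For $p_i=(a_i,u_i,\gamma_i)\in B_m$, set
$$
X(p_1,\dots,p_r):=\Big(0,\ \sum_i u_i\det(a_l:l\ne i),\ \sum_{i<j}\lambda\big(u_iu_j\,[a_l:l\ne i,j]\big)\Big).
$$
\end{definition}

This imitates \eqref{table}, with the alternating form $(v,v')$ replaced by the product in $\Lambda$. The next proposition shows that identities in few variables do not notice the change.

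\begin{proposition}\label{local}
Let $k$ be an infinite integral domain with a homomorphism $k\to F$, and let $f(x_1,\dots,x_n)$ be an identity of the standard $r$-algebra $k^{r+1}$. If $n(r-1)<m$, or if $f$ is multilinear, then $f$ is an identity of the $k$-algebra $B_m$.
\end{proposition}

\begin{proof}
Let $P$ be the polynomial ring over $F$ in the coordinates of $n$ generic vectors $a_1,\dots,a_n$ of length $r-1$. To each monomial $g$ in $x_1,\dots,x_n$ we attach elements
$$
A(g)\in P^{r-1},\qquad U_i(g)\in P,\qquad W_{ij}(g)\in P^{r-1}\qquad(1\le i,j\le n).
$$
For a variable, $A(x_l)=a_l$, $U_i(x_l)=\delta_{il}$ and $W_{ij}(x_l)=0$. For $g=X(g_1,\dots,g_r)$, put $A(g)=0$ and
\begin{align*}
U_i(g)&=\sum_s U_i(g_s)\det\big(A(g_l):l\ne s\big),\\
W_{ij}(g)&=\sum_{s<t}U_i(g_s)U_j(g_t)\,\big[A(g_l):l\ne s,t\big].
\end{align*}
Extend these definitions linearly to polynomials.

First evaluate a monomial $g$ in the standard algebra over $R:=P[\alpha_1,\beta_1,\dots,\alpha_n,\beta_n]$, at the elements $x_i=\alpha_ie+\beta_ie'+a_i$ (notation of Subsection \ref{char2}). By \eqref{table} and induction, the components of the value of degrees $0$, $1$ and $2$ in the variables $\alpha,\beta$ are
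$$
A(g),\qquad \sum_i(\alpha_ie+\beta_ie')\,U_i(g),\qquad \sum_{i,j}(\alpha_i\beta_j+\alpha_j\beta_i)\,W_{ij}(g).
$$
Indeed, components of degrees $0$ and $2$ lie in $R^{r-1}$, so a product of one component of degree $2$ with $r-1$ components of degree $0$ vanishes. By Subsection \ref{ident}, $f$ is an identity of $R^{r+1}$. Therefore
\begin{equation}\label{vanish}
U_i(f)=0\ \text{ for all } i,\qquad W_{ij}(f)+W_{ji}(f)=0\ \text{ for } i\ne j.
\end{equation}

Now evaluate $f$ in $B_m$ at elements $x_i=(a_i,u_i,\gamma_i)$, specializing the generic vectors to the given $a_i\in V^{r-1}$. Since $f$ has no terms of degree $1$, the same induction shows that the value is
$$
\Big(0,\ \sum_iu_iU_i(f),\ \sum_{i,j}\lambda\big(u_iu_jW_{ij}(f)\big)\Big).
$$
By \eqref{vanish}, and since $u_i^2\in F$, this equals $\big(0,0,\sum_iu_i^2\,\lambda(W_{ii}(f))\big)$.

If $f$ is multilinear then $W_{ii}(f)=0$, because $U_i(g_s)=0$ unless $x_i$ occurs in $g_s$. In general, the coordinates of $W_{ii}(f)$ lie in the unital subalgebra of $\Lambda$ generated by the linear parts of the $n(r-1)$ coordinates of $a_1,\dots,a_n$. These linear forms have square zero, so the subalgebra is contained in degrees $\le n(r-1)$. If $n(r-1)<m$, then $\lambda$ vanishes on it. In both cases the value of $f$ is zero.
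\end{proof}

For even $m\ge2$, let $f_m^*(x,y,z_1,\dots,z_m,w_3,\dots,w_r)$ be the polynomial obtained from $f_m$ by interpreting its product as $u*v=X(u,v,w_3,\dots,w_r)$. For $r=2$ this is just $f_m$.

\begin{proposition}\label{fails}
The polynomial $f_m^*$ is not an identity of $B_m$.
\end{proposition}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_{r-1}$ be the standard basis of $F^{r-1}$, and take $w_j:=(\varepsilon_{j-1},0,0)$ for $3\le j\le r$. For $a\in V$, $u\in\Lambda$ and $\gamma\in F$, write $\langle a,u,\gamma\rangle:=(a\varepsilon_1,u,\gamma\varepsilon_1)$. These elements form a subspace $L$ closed under $*$, with
$$
\langle a,u,\gamma\rangle*\langle a',u',\gamma'\rangle=\langle0,\ au'+a'u,\ \lambda(uu')\rangle.
$$
This product is alternating, since $\lambda(u^2)=0$. We have
$$
\big(\langle a,u,\gamma\rangle*\langle a',u',\gamma'\rangle\big)*\langle a'',u'',\gamma''\rangle
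=\big\langle0,\ a''(au'+a'u),\ \lambda\big(u''(au'+a'u)\big)\big\rangle,
$$
and in the cyclic sum of this expression every term occurs twice. So $L$ is a Lie algebra. A product of two elements of $L*L$ has the form $\langle0,0,\gamma\rangle$ and is central, so $L$ is center-by-metabelian.

By Proposition \ref{fm}, $f_m$ takes the same values on $L$ as $3^\ell t_m$, that is, as $t_m$. Substitute
$$
x=\langle0,1,0\rangle,\qquad y=\langle1,0,0\rangle,\qquad z_i=\langle s_i,0,0\rangle.
$$
Then $xy=\langle0,1,0\rangle$ and $xyz_1\cdots z_m=\langle0,s_1\cdots s_m,0\rangle$. Hence $t_m=\langle0,0,1\rangle\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Given $N$, choose an even $m>N(r-1)$, and consider $B_m$ over $F=\mathbb F_2$. By Lemma \ref{sandwich}(i), every identity of $E$ with integer coefficients is an identity of $\Z^{r+1}$. So by Proposition \ref{local}, $B_m$ satisfies all such identities that are multilinear or involve at most $N$ variables. On the other hand, $f_m^*$ is an identity of $E$ by Lemma \ref{sandwich}(ii), and it fails in $B_m$ by Proposition \ref{fails}. This proves the second assertion, which implies the first. \qed

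\subsection{Proof of Theorem \ref{dich}}
Suppose that $2$ is not invertible in $k$. Let $F$ be the residue field of a maximal ideal containing $2$, and take $r=2$. The polynomials $f_m$ are identities of $\Z^3$, hence of $k^3$. By Proposition \ref{local}, any finite set of identities of $k^3$ holds in $B_m$ for all large $m$. By Proposition \ref{fails}, it does not imply $f_m$ for large even $m$. So $k^3$ is not finitely based.

For the converse we use the following result.

\begin{theorem}[\cite{Vas}]\label{vas}
Let $K$ be an algebraically closed field of characteristic $\ne2$. Every identity of the Lie algebra $K^3\cong\mathfrak{sl}_2(K)$ follows from the Lie algebra axioms and \eqref{fil}.
\end{theorem}

Let $\Sigma$ consist of the identity $xx=0$, the Jacobi identity and \eqref{fil}. These have degree at most $2$ in each variable, so over $\Z[\frac12]$ they are equivalent to their full linearizations. Let $\cF$ be the free $\Z[\frac12]$-algebra of countable rank subject to $\Sigma$. As it is defined by multilinear identities, it is multigraded, with finitely generated components $\cF_d$. For the same reason, $\cF\otimes k$ is the free $k$-algebra subject to $\Sigma$ for every commutative $\Z[\frac12]$-algebra $k$.

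Evaluation on generic vectors defines a map $\varphi_d$ from $\cF_d$ to the free $\Z[\frac12]$-module of triples of polynomials of multidegree $d$. For an infinite integral domain $k\ni\frac12$, the set $\Sigma$ is a basis of identities of $k^3$ exactly when all the maps $\varphi_d\otimes k$ are injective. By Theorem \ref{vas}, this is so for the algebraic closures of $\mathbb Q$ and of $\mathbb F_p$ with $p$ odd. Hence $\varphi_d\otimes\mathbb Q$ and all $\varphi_d\otimes\mathbb F_p$ with $p$ odd are injective.

The torsion submodule of $\cF_d$ is a direct summand killed by $\varphi_d$. It therefore vanishes modulo every odd prime, and so it is zero. Thus $\varphi_d$ is a map of free $\Z[\frac12]$-modules of finite rank, which is injective modulo every odd prime. By the Smith normal form, it is split injective. So $\varphi_d\otimes k$ is injective for all $k\ni\frac12$, as required. \qed

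\subsection{Consequences}

\begin{corollary}
The Lie ring $\mathfrak{sl}_2(\Z)$ is not finitely based. Neither are the quaternions and the octonions, regarded as rings under addition and the commutator.
\end{corollary}

\begin{proof}
The ring $\mathfrak{sl}_2(\Z)$ has the same identities with integer coefficients as $\mathfrak{sl}_2(\mathbb C)\cong\mathbb C^3$, and hence as $\R^3$. For quaternions and octonions the commutator is $[u,v]=2\,\mathrm{Im}(u)\times\mathrm{Im}(v)$. The identities of a real algebra are sums of homogeneous ones. So neither the factor $2$ nor the central summand $\R\cdot1$ affects them, and they coincide with the identities of $\R^3$ and $\R^7$, respectively. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
For every identity $f$ of $\R^3$ with integer coefficients there is $j\ge0$ such that $2^jf$ follows over $\Z$ from the Lie ring axioms and \eqref{fil}. For no finite set of identities of $\R^3$ can one always take $j=0$.
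\end{corollary}

\begin{proof}
The maps $\varphi_d$ are injective, so $f$ vanishes in $\cF$. But $\cF$ is obtained from the free ring subject to $\Sigma$ by inverting $2$. This proves the first assertion, and the second is Theorem \ref{main}.
\end{proof}

Thus all laws of the ordinary cross product can be derived from finitely many of them if one is allowed to cancel a factor $2$, and not otherwise. Our argument does not describe a complete infinite basis over $\Z$. It also does not apply to the Chevalley Lie rings of rank $\ge2$, since it relies on formula \eqref{basic}.

\end{document}
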